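\documentclass[10pt,aps,prd]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\textbf{Global softening of information geometric indicators and the onset of chaos in correlated Gaussian models with quantum-like constraints}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giffin, Ali and Cafaro (2013) studied a pair of Gaussian micro-variables subject to an uncertainty-like constraint and found that a correlation within the pair softens chaoticity, though only locally. We treat any number of pairs and any correlation matrix. At equal Fisher-Rao speed the softening is also global: it lowers the growth rate of the Information Geometric Entropy as well as that of the Jacobi fields. We then let all the means vary and determine exactly when the geodesic flow, reduced by its symmetries, is chaotic. If different pairs are independent, the flow is integrable. If there is any correlation between different pairs, weak or strong, it has positive topological entropy and a horseshoe. Without the uncertainty-like constraints, the topological entropy is always zero. For Wigner functions of pure Gaussian states, the constrained dynamics is therefore chaotic if and only if the state is entangled.
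\end{abstract}

\maketitle

\section{Introduction}

Caron \textit{et al}. \cite{caron} proposed that the fluctuations behind the uncertainty relation make quantum chaos weaker than classical chaos. Cafaro \textit{et al}. \cite{soft} examined this idea in the Information Geometric Approach to Chaos, in which a statistical model evolves along geodesics of its Fisher-Rao metric \cite{amari}. They imposed $\sigma_x\sigma_y=\Sigma^2$ on two independent Gaussian variables. Two indicators, the Information Geometric Entropy (IGE) and the Jacobi vector field intensity, then grew more slowly.

Giffin, Ali and Cafaro \cite{gac} added a fixed correlation coefficient $r$, with the mean of $y$ held at zero. The sectional curvature becomes $-(1-r^2)/4$. They concluded that the Jacobi fields are softened further while the IGE is unchanged; see also the reviews \cite{rev1,rev2}. These indicators can grow even when the motion is explicitly solvable, so they do not decide whether a model is chaotic. For the full multivariate normal family the geodesics are known in closed form \cite{calvo}, and the range of the curvature has recently been determined \cite{petrache}. We know of no earlier proof of chaotic dynamics in the constrained models of this approach.

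In this paper we consider $n$ pairs $(x_k,y_k)$, called \emph{modes}, with an arbitrary fixed correlation matrix $R$. We extend the softening of \cite{gac} to this setting and show that it affects the IGE too. Our main result, Theorem~\ref{main}, concerns the model in which all the means are free. Its reduced geodesic flow has positive topological entropy exactly when $R$ correlates two different modes. Uncertainty-like constraints alone produce no chaos in this sense, and neither do correlations alone.

The reduced equations form a Toda-like system with exponential interactions. Kozlov and Treshchev \cite{kt} classified such systems with a complete set of polynomial integrals, but the absence of these integrals does not by itself give chaotic real orbits. For $n=1$ our model is the geometry Sol, whose geodesic flow is integrable \cite{bt}. The closest results on chaos are those of Butler and Gelfreich \cite{bg} and Butler \cite{butler}, who used Melnikov integrals and scattering data to find horseshoes for certain invariant metrics on a nilpotent group. Our argument needs neither a small coupling nor an explicit homoclinic orbit. Its last step uses topological horseshoes \cite{ky}, in the form of stretching along paths developed for linked twist maps \cite{pz}.

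Section II introduces the models and Section III reduces their geodesic equations. Sections IV and V treat the IGE and the Jacobi fields. Section VI contains the main theorem and its proof. Section VII discusses entanglement and other consequences, and Section VIII concludes.

\section{The Information Geometry of the Multimode Models}

\subsection{The $4nD$ Classical-like Model}

Let $(x_1,y_1,\dots,x_n,y_n)$ be Gaussian with mean $\mu$ and covariance $W=DRD$. Here $D=\mathrm{diag}(\sigma_{x_1},\sigma_{y_1},\dots,\sigma_{x_n},\sigma_{y_n})$, and $R$ is a fixed positive definite matrix with unit diagonal. We write $r_k$ for the correlation of $x_k$ with $y_k$. The model $\mathcal M_{\rm cl}(R)$ has all the entries of $\mu$ and all the standard deviations as macro-variables.

The Fisher-Rao line element of a Gaussian family is $d\mu^TW^{-1}d\mu+\frac12\mathrm{tr}(W^{-1}dW)^2$. Put $U=D^{-1}dD$ and $M=R^{-1/2}UR^{1/2}$. In the Frobenius norm, the second term equals
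\[
\tfrac12\|M+M^T\|^2=2\,\mathrm{tr}M^2+\tfrac12\|M-M^T\|^2 .
\]
Hence
\begin{equation}
dl^2=d\mu^TD^{-1}R^{-1}D^{-1}d\mu+2\,\mathrm{tr}\,U^2+\tfrac12\big\|R^{-1/2}[U,R]R^{-1/2}\big\|^2 . \label{metric}
\end{equation}
The nonnegativity of the last term is a form of Fiedler's inequality $R\circ R^{-1}\ge I$ \cite{fiedler}.

\subsection{The $3nD$ and $2nD$ Quantum-like Models}

The model $\mathcal M(R)$ is obtained by imposing $\sigma_{x_k}\sigma_{y_k}=\Sigma_k^2$ for every $k$, with constants $\Sigma_k>0$. Write $\sigma_{x_k}=\Sigma_ke^{s_k}$ and $\sigma_{y_k}=\Sigma_ke^{-s_k}$. The last two terms of Equation (\ref{metric}) become $ds^TG\,ds$, where the constant matrix $G$ is given by
\begin{equation}
u^TGu=4|u|^2+\tfrac12\big\|R^{-1/2}[U_u,R]R^{-1/2}\big\|^2,\qquad U_u=\mathrm{diag}(u_1,-u_1,\dots,u_n,-u_n). \label{G}
\end{equation}
The model $\mathcal M_0(R)$ is the submanifold of $\mathcal M(R)$ on which every $\mu_{y_k}$ vanishes. For $n=1$ we find $G=4/(1-r^2)$, and $\mathcal M_0$ is the $2Dc$ model of \cite{gac}.

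We will use two lower bounds:
\begin{equation}
u^TGu\ge\frac{4u_k^2}{1-r_k^2}\quad\text{for each }k,\qquad
u^TGu\ge4\sum_k\Big(1+\frac{r_k^2}{\|R\|_{\rm op}^2}\Big)u_k^2 . \label{Gbounds}
\end{equation}
The first holds because passing to the marginal of one mode cannot increase Fisher information \cite{amari}. The second follows from Equation (\ref{G}), since $[U_u,R]$ has the two entries $\pm2u_kr_k$ in its $k$-th diagonal block.

\section{Geodesic Motion and Its Reduction}

All geodesics have unit Fisher-Rao speed, and a dot denotes $d/d\tau$. Let $K=G^{-1}$, and let $P$ and $\lambda$ be the momenta conjugate to $s$ and $\mu$. The vector $\lambda$ is conserved. On $\mathcal M(R)$ put $\zeta=D\lambda=(z_1,w_1,\dots,z_n,w_n)$. The geodesic Hamiltonian is given by $2H=P^TKP+\zeta^TR\zeta$. With $v=KP$, Hamilton's equations yield $\dot s=v$, $\dot\mu=DR\zeta$ and
\begin{equation}
\dot z_k=v_kz_k,\qquad \dot w_k=-v_kw_k,\qquad \dot P_k=-z_k(R\zeta)_{z_k}+w_k(R\zeta)_{w_k}. \label{euler}
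\end{equation}
We call the flow of Equation (\ref{euler}) on the compact ellipsoid $2H=1$ the \emph{reduced flow}. It is the geodesic flow modulo the isometries that translate and rescale the micro-variables.

On $\mathcal M_0(R)$, let $B$ be the inverse of the $xx$ block of $R^{-1}$, and put $z_k=\sigma_{x_k}\lambda_k$. Then $2H=P^TKP+z^TBz$ and $\dot\mu_{x_k}=\sigma_{x_k}(Bz)_k$. The reduced flow is
\begin{equation}
\dot z_k=v_kz_k,\qquad \dot P_k=-z_k(Bz)_k. \label{open}
\end{equation}
The bounded quantity $\sum_kP_k$ has derivative $-z^TBz$, so $\int_0^\infty|z|^2d\tau<\infty$. Therefore $P$ converges. By conservation of energy $z^TBz$ converges too, necessarily to zero. Thus
\begin{equation}
z\to0,\qquad v\to u,\qquad u^TGu=1 . \label{limit}
\end{equation}
Since $z_k$ is bounded, $u_k\le0$ whenever $\lambda_k\neq0$.

The reduced flow of $\mathcal M_{\rm cl}(R)$ also has the form (\ref{open}), with $2n$ logarithmic scales and $B=R$. Each of its orbits therefore converges to an equilibrium.

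\section{Information Geometric Entropy}

Let $\mathcal V(\tau)$ be the Fisher-Rao volume of the coordinate box whose opposite corners are the macro-states at times $0$ and $\tau$. As in \cite{gac}, the IGE is
\[
\mathcal S(\tau)=\log\Big[\frac1\tau\int_0^\tau\mathcal V(\tau')\,d\tau'\Big].
\]
On $\mathcal M_0(R)$ the Fisher density is proportional to $\exp(-\sum_ks_k)$, and so
\begin{equation}
\mathcal V(\tau)={\rm const}\prod_k\big|\mu_{x_k}(\tau)-\mu_{x_k}(0)\big|\,\big|e^{-s_k(\tau)}-e^{-s_k(0)}\big| . \label{box}
\end{equation}
The $k$-th factor is at most $C\tau\exp(\max s_k-\min s_k)\le C\tau\exp\int_0^\tau|v_k|\,d\tau'$. Along every geodesic, it follows that
\begin{equation}
\limsup_{\tau\to\infty}\frac{\mathcal S(\tau)}\tau\le\sum_k|u_k|\le\frac12\Big[\sum_k\Big(1+\frac{r_k^2}{\|R\|_{\rm op}^2}\Big)^{-1}\Big]^{1/2}. \label{ige}
\end{equation}
The last step uses Equation (\ref{Gbounds}) and the Cauchy-Schwarz inequality. If all $u_k<0$, the means converge. If, in addition, each limit differs from the initial value, Equation (\ref{box}) gives $\mathcal S(\tau)/\tau\to\sum_k|u_k|$.

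For $n=1$ and $\lambda\ne0$ the mean is strictly monotone, so
\begin{equation}
\lim_{\tau\to\infty}\frac{\mathcal S^{(2Dc)}(\tau)}{\tau}=\frac12\sqrt{1-r^2}. \label{ige1}
\end{equation}
For $R=I$, a product of $n$ such geodesics with equal speeds has rate $\sqrt n/2$. By Equation (\ref{ige}), a single nonzero $r_k$ makes the largest rate strictly smaller, whatever the other correlations are. The softening is thus global.

No dependence on $r$ was found in \cite{gac} because one parametrized curve was used for both metrics. The speed of that curve is larger in the correlated model by the factor $(1-r^2)^{-1/2}$. The Jacobi estimate in \cite{gac}, however, refers to unit speed. We use unit speed for both indicators.

\section{Jacobi Vector Field Intensity}

Let $J=(\delta\mu_x,\delta s)$ be a Jacobi field on $\mathcal M_0(R)$, and put $\chi_k=\delta\mu_{x_k}/\sigma_{x_k}$. Then $|J|^2=\chi^TB^{-1}\chi+\delta s^TG\,\delta s$. Linearizing the geodesic equations gives $\delta\dot s=K\delta P$ and
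\begin{align*}
\delta\dot z_k&=v_k\delta z_k+z_k(K\delta P)_k,\\
\delta\dot P_k&=-(Bz)_k\delta z_k-z_k(B\delta z)_k,\\
\dot\chi_k&=-v_k\chi_k+(B\delta z)_k+(Bz)_k\delta s_k .
\end{align*}
By Equation (\ref{limit}), the coefficient matrix tends to a block triangular matrix with eigenvalues $0$ and $\pm u_k$. Gronwall's inequality and Equation (\ref{Gbounds}) give
\begin{equation}
\limsup_{\tau\to\infty}\frac{\log|J(\tau)|}\tau\le\max_k|u_k|,\qquad |u_k|\le\frac12\sqrt{1-r_k^2}. \label{jac}
\end{equation}
If every $\lambda_k\ne0$, the first bound is attained by one of the Killing fields $\partial/\partial\mu_{x_k}$, whose lengths are proportional to $e^{-s_k}$. The local softening of \cite{gac} therefore holds mode by mode for every $R$. For $n=1$ the exponent coincides with the IGE rate (\ref{ige1}).

\section{Topological Entropy}

The indicators above grow on $\mathcal M_0(R)$ although every reduced orbit tends to an equilibrium. We now turn to the topological entropy of the reduced flow, which does not count the expansion along symmetry directions.

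\begin{theorem}\label{main}
Let $R$ be any positive definite $2n\times2n$ correlation matrix.
\begin{enumerate}
\item[(i)] The reduced flows of $\mathcal M_{\rm cl}(R)$ and $\mathcal M_0(R)$ have zero topological entropy.
\item[(ii)] If all entries of $R$ between different modes vanish, the geodesic flow of $\mathcal M(R)$ is Liouville integrable and its reduced flow has zero topological entropy.
\item[(iii)] Otherwise, the reduced flow of $\mathcal M(R)$ has positive topological entropy. It has an invariant compact three-manifold that contains a horseshoe. Along each corresponding geodesic, all variances stay bounded away from zero and infinity.
\end{enumerate}
\end{theorem}

\subsection{The Regular Cases}

In case (i) every orbit tends to an equilibrium. By Poincar\'e recurrence, every invariant probability measure is carried by equilibria. The variational principle then gives zero entropy.

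In case (ii) the matrix $G$ is diagonal, and $H=\sum_kH_k$ splits over the modes. The $H_k$ and the components of $\lambda$ are $3n$ commuting integrals, independent almost everywhere. On a joint level of the $H_k$, the reduced flow is a product of flows on two-spheres or points. Flows on compact surfaces have zero entropy \cite{young}. Every ergodic measure lies on one joint level, so (ii) follows.

\subsection{Reduction to Two Modes}

For (iii), suppose that modes $1$ and $2$ are correlated. The set on which $z_l=w_l=P_l=0$ for all $l\ge3$ is invariant. On it, Equation (\ref{euler}) holds with $n=2$, with $K$ and $R$ replaced by their principal blocks. Each remaining $v_l$ is a fixed linear combination of $v_1$ and $v_2$. Hence all the $s_l$ are bounded if $s_1$ and $s_2$ are. From now on $K$ may be any positive definite $2\times2$ matrix. Set
\[
\kappa=K_{12}/K_{22},\qquad m=\det K/K_{22},\qquad \rho=R_{z_1z_2},
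\]
so that $P^TKP=mP_1^2+v_2^2/K_{22}$ and $v_1-\kappa v_2=mP_1$.

Two changes of variables preserve the form of the equations. One changes the sign of a component of $\zeta$. The other is the \emph{exchange} $(z_k,w_k,P_k)\mapsto(w_k,z_k,-P_k)$ in one mode, which reverses the sign of $K_{12}$. We use them to arrange that
\begin{equation}
\kappa\ge0,\qquad\rho\ge0,\qquad\kappa+\rho>0, \label{normal}
\end{equation}
and that one of the following holds.
\begin{itemize}
\item \emph{Case I.} Condition (\ref{normal}) holds again after an exchange in mode $1$, possibly combined with one in mode $2$.
\item \emph{Case II.} $\kappa=0$ and $R_{w_1z_2}=R_{w_1w_2}=0$.
\end{itemize}
Indeed, if $K_{12}\ne0$, make it positive and choose the signs of $z_1,w_1$ so that $R_{z_1z_2},R_{w_1w_2}\ge0$. This is Case I. If $K_{12}=0$, move a nonzero correlation between the modes to the entry $R_{z_1z_2}$ and make it positive. If $w_1$ is coupled to mode $2$, choose its sign to make one such coupling positive, which gives Case I. Otherwise we are in Case II.

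The products $c_k=z_kw_k$ are conserved. For $c_1,c_2>0$ let
\[
E_c=\{2H=1,\ z_kw_k=c_k,\ z_k>0\ (k=1,2)\}.
\]
This set is compact, and $s_1,s_2$ are bounded along its orbits. At an equilibrium we would have $P=0$ and $z_k(R\zeta)_{z_k}=w_k(R\zeta)_{w_k}$. Both sides are then $O(\sqrt{c_k})$, because $\min(z_k,w_k)\le\sqrt{c_k}$. For small $c$ this contradicts $\zeta^TR\zeta=1$. So $E_c$ is a regular energy level of a system with two degrees of freedom, that is, a closed three-manifold without equilibria.

We will prove that the entropy on $E_c$ is positive for every sufficiently small $c_2$ and then every sufficiently small $c_1$. The point $(s_1,s_2)$ then moves in a long channel with exponential walls. The corners of the channel change the amplitude of the transverse oscillation. The long passage between the ends turns a change of amplitude into a large change of phase.

\subsection{Scattering at a Corner}

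Setting $w_1=w_2=0$ gives the \emph{corner system}
\begin{equation}
\dot z_k=v_kz_k,\qquad\dot P_1=-z_1(z_1+\rho z_2),\qquad\dot P_2=-z_2(z_2+\rho z_1). \label{corner}
\end{equation}
Let $\Delta=\{(b,q):b^2+q^2<1,\ q>0\}$. For $(b,q)\in\Delta$, start at $P_1=0$, $v_2=b\sqrt{K_{22}}$, $z_2=q$, with $z_1>0$ determined by $z_1^2+2\rho qz_1=1-b^2-q^2$.

By Equation (\ref{normal}), $P_1$ and $P_2$ decrease strictly and $\dot v_k\le-K_{kk}z_k^2$. Each $v_k(+\infty)$ is negative, for otherwise $z_k$ would increase and $v_k$ would be unbounded. Thus $z\to0$ exponentially. Define
\[
f(b,q)=-v_2(+\infty)/\sqrt{K_{22}},\qquad \bar f(b,q)=f(-b,q).
\]
Then $mP_1(+\infty)^2=1-f^2$ and $0<f<1$. The time reversal $(P,\tau)\mapsto(-P,-\tau)$ shows that $\bar f=v_2(-\infty)/\sqrt{K_{22}}$. The next lemma says that the incoming and outgoing amplitudes can be prescribed independently.

\begin{lemma}\label{rect}
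There is $a_*\in(0,1)$ with the following property. For all but countably many $a_0\in(a_*,1)$ and all sufficiently small $\delta>0$, some compact $N\subset\Delta$ is mapped by $(f,\bar f)$ homeomorphically onto $[a_0-2\delta,a_0+2\delta]^2$.
\end{lemma}

\emph{Proof.} \emph{Step 1: $f$ is analytic.} Take any orbit of Equation (\ref{corner}) with $v_k(+\infty)<-2\alpha<0$ for both $k$; we allow $z_2=0$. Follow it to a time $\tau_1$ at which $z$ is very small and $v_k<-2\alpha$. For nearby complex data, as long as $\mathrm{Re}\,v_k\le-\alpha$, we have $\int_{\tau_1}|z|^2d\tau\le|z(\tau_1)|^2/(2\alpha)$. Since $|\dot P|\le C|z|^2$, the inequalities $\mathrm{Re}\,v_k\le-\alpha$ persist forever. The solutions therefore converge uniformly on a complex neighborhood of the initial condition, and $P(+\infty)$ is analytic there.

\emph{Step 2: $f(0,q)\to1$ as $q\to1$.} For $b=0$ and $\tau>0$ both momenta are negative, so $v_1\le K_{11}P_1<0$. The energy gives $z_1+\rho z_2\le1$. Hence $K_{11}P_1\dot P_1\le|v_1|z_1=-\dot z_1$, and
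\[
K_{11}P_1(+\infty)^2\le2z_1(0)\longrightarrow0\quad\text{as }q\to1.
\]
In particular $f(0,\cdot)$ is not constant, and its range contains an interval $(a_*,1)$.

\emph{Step 3: $f\not\equiv\bar f$.} Suppose first that $\kappa>0$, and consider the orbit with $q=0$ and small $b\ne0$. Along it $P_2$ is a small nonzero constant, and
\[
v_1(\pm\infty)=\mp\sqrt{K_{11}-P_2^2\det K},\qquad K_{11}v_2=K_{12}v_1+P_2\det K .
\]
So $v_2(+\infty)<0<v_2(-\infty)$, and these two limits have different moduli. By Step 1, applied in both time directions, the same is true for small $q>0$.

Suppose next that $\kappa=0$, so that $\rho>0$. Differentiating $v_2^2/K_{22}+z_2^2$ gives
\begin{equation}
f^2-\bar f^{\,2}=-2\rho\int_{-\infty}^{\infty}v_2z_1z_2\,d\tau . \label{transfer}
\end{equation}
Put $\nu=b\sqrt{K_{22}}$ and $\omega=\sqrt{K_{11}(1-b^2)}$, and fix $b>0$ so small that $\omega>2\nu$. As $q\to0$ we have, locally uniformly in $\tau$,
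\[
v_1\to-\omega\tanh\omega\tau,\qquad v_2\to\nu,\qquad z_1\to\frac{\sqrt{1-b^2}}{\cosh\omega\tau},\qquad \frac{z_2}q\to e^{\nu\tau}.
\]
Both functions $\log z_k$ are concave. This gives $z_2\le qe^{\nu\tau}$ and, uniformly for small $q$, $z_1\le Ce^{-2\nu|\tau|}$. Dominated convergence in Equation (\ref{transfer}) yields
\[
\lim_{q\to0}\frac{f^2-\bar f^{\,2}}q=-2\rho\nu\sqrt{1-b^2}\int_{-\infty}^\infty\frac{e^{\nu\tau}}{\cosh\omega\tau}\,d\tau\neq0 .
\]

\emph{Step 4: the rectangle.} The set $\Delta$ is connected. By Steps 1 and 3 we may write $f=f_e+b^\ell g$ and $\bar f=f_e-b^\ell g$, where $\ell$ is odd, $f_e$ and $g$ are analytic and even in $b$, and $g(0,\cdot)\not\equiv0$. For all but countably many $q_0$, both $\partial_qf(0,q_0)$ and $g(0,q_0)$ are nonzero. Then $(f_e,bg^{1/\ell})$ are local coordinates at $(0,q_0)$. Raising to an odd power is a homeomorphism of the line, so $(f,\bar f)$ is a local homeomorphism at this point. Its value there is $(a_0,a_0)$ with $a_0=f(0,q_0)$, and Step 2 completes the proof. $\square$

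\subsection{Passage between the Corners}

Fix $a_0$ and $\delta$ as in Lemma~\ref{rect}, with $3\delta<\min(a_0,1-a_0)$, and call the resulting rectangle $N_+$. In Case I, choose the same $a_0$ and $\delta$ so that the lemma also applies in the exchanged variables. This gives a second rectangle $N_-$, with its own functions $f,\bar f$.

For small $c$ we regard these rectangles as subsets of $E_c\cap\{P_1=0\}$. For $N_+$, keep $v_2=b\sqrt{K_{22}}$ and $z_2=q$, set $w_k=c_k/z_k$, and solve $2H=1$ for $z_1$ by the implicit function theorem. Treat $N_-$ in the same way in the exchanged variables. The two sets are disjoint, since $z_1$ is bounded below on $N_+$ and is $O(c_1)$ on $N_-$.

On $E_c$ define
\[
\xi=z_1z_2^{-\kappa},\qquad\eta=w_1w_2^{-\kappa},\qquad A=\frac{v_2}{\sqrt{K_{22}}}+i(z_2-w_2)=ae^{i\varphi},
\]
and define $L$ by $\xi\eta=c_1c_2^{-\kappa}=e^{-2L}$. Equation (\ref{euler}) and the energy give
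\begin{align}
&\dot\xi=mP_1\xi,\qquad\dot\eta=-mP_1\eta,\qquad\dot P_1=O(z_1+w_1), \label{fl1}\\
&\dot A=i\sqrt{K_{22}(a^2\sin^2\varphi+4c_2)}\;A+O(z_1+w_1), \label{fl2}\\
&mP_1^2=1-2(1+r_2)c_2-a^2+O(z_1+w_1). \label{fl3}
\end{align}
Since $\kappa\ge0$, we also have $z_1+w_1=O(\xi+\eta)$. These constants depend only on $K$ and $R$.

We compare forward and backward orbits on a common section $\Pi$. In Case I let $\Pi=\{\xi=\eta\}$. In Case II let $\Pi=\{P_1=0,\ w_1\ge\epsilon\}$, where the small number $\epsilon$ is chosen in the next proof.

\begin{lemma}\label{twist}
For every sufficiently small $c_2>0$ there are constants $\beta_+>\beta_->0$ and $C$ such that the following holds for all sufficiently small $c_1>0$. The forward and backward orbits from each rectangle reach $\Pi$ transversally, with $P_1\neq0$ on the way. With a continuous choice of $\varphi$, the values of $(a,\varphi)$ on arrival define continuous maps $\Phi$ and $\Psi$ into $(0,1)\times\mathbb R$. They satisfy $|a-f|<\delta/4$ and $|a-\bar f|<\delta/4$, respectively, and
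\begin{equation}
\begin{array}{c|cc}
 & \text{where }a=a_0-\delta & \text{where }a=a_0+\delta\\ \hline
\Phi & \varphi\le\beta_-L+C & \varphi\ge\beta_+L-C\\
\Psi & \ \varphi\ge-\beta_-L-C\ & \ \varphi\le-\beta_+L+C
\end{array} \label{table}
\end{equation}
\end{lemma}

\emph{Proof.} It suffices to treat forward orbits from $N_+$. Time reversal preserves $\xi,\eta,a$ and replaces $\varphi$ by $\pi-\varphi$. The exchanges of Case I interchange $\xi$ and $\eta$, replace $A$ by $\pm A$, and preserve $m,K_{22},r_2$ and $c$.

\emph{Step 1: the amplitude.} Choose $p>0$ such that $P_1(+\infty)\le-2p$ for all corner orbits from $N_+$. These orbits converge uniformly, and $\xi\to0$ uniformly by Equation (\ref{fl1}). Given $\epsilon>0$, there is thus a time $\tau_0$ such that $\dot P_1<0$ on $[0,\tau_0]$ and
\[
P_1(\tau_0)<-\tfrac32p,\qquad\xi(\tau_0)<\epsilon,\qquad|A(\tau_0)+f|<\epsilon .
\]
By compactness and continuous dependence, the same holds on $E_c$ for small $c$. Moreover, $\xi(\tau_0)$ is bounded below independently of $c$.

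After time $\tau_0$, and as long as $P_1\le-p$ and $\eta\le\epsilon$, Equation (\ref{fl1}) gives
\[
\int(\xi+\eta)\,d\tau\le\frac{2\epsilon}{mp}.
\]
By Equations (\ref{fl1}) and (\ref{fl2}), $P_1$ and $a$ change by $O(\epsilon)$ during this time. Fix $\epsilon$ so small that this keeps $P_1<-p$ and $|a-f|<\delta/8$.

Now fix $c_2$ small enough for the above and for $2(1+r_2)c_2<1-(a_0+3\delta)^2$. From here on constants may depend on $\epsilon$ and $c_2$, but not on $c_1$. As $c_1\to0$ we have $L\to\infty$, so $\eta(\tau_0)<\xi(\tau_0)<\epsilon$ for small $c_1$. The orbit then crosses $\xi=\eta$ transversally, and the estimates remain valid until $\eta=\epsilon$.

\emph{Step 2: the phase.} On this part of the orbit use $X=-\log\xi$ as the independent variable. Equations (\ref{fl1})--(\ref{fl3}) give
\[
\frac{d\varphi}{dX}=\Theta(a,\varphi)+O(\xi+\eta),\qquad
\Theta(a,\varphi)=\left[\frac{K_{22}(a^2\sin^2\varphi+4c_2)}{m\,(1-2(1+r_2)c_2-a^2)}\right]^{1/2}.
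\]
The function $\Theta$ is positive, periodic in $\varphi$ and strictly increasing in $a$. For a constant $a'$ define
\[
\psi_{a'}(\varphi)=\int_0^\varphi\frac{d\varphi'}{\Theta(a',\varphi')},\qquad\beta(a')=\frac{2\pi}{\psi_{a'}(2\pi)} .
\]
Then $\beta$ is strictly increasing, and $\psi_{a'}(\varphi)=\varphi/\beta(a')+O(1)$.

At time $\tau_0$ the variable $X$ is bounded, and we may take $\varphi\in(\pi/2,3\pi/2)$. If $a\le a'$ throughout, then $d\psi_{a'}/dX\le1+O(\xi+\eta)$. The error has bounded integral, so $\varphi\le\beta(a')X+O(1)$. If $a\ge a'$ throughout, the reverse inequality holds.

In Case I the orbit arrives at $\Pi$ when $X=L$, and $a$ stays within $\delta/2$ of its arrival value. This proves the lemma with $\beta_\pm=\beta(a_0\pm\delta/2)$.

\emph{Step 3: Case II.} Here $\xi=z_1$ and $\eta=w_1$. Follow the orbit until $w_1=\epsilon$, where $X=2L+O(1)$. Because $K_{12}=0$ and $w_1$ is not coupled to mode $2$, we have $\dot P_1=w_1^2+O(z_1)$, and the error in Equation (\ref{fl2}) is $O(z_1)$. While $P_1\le0$ we have $w_1\ge\epsilon$ and $z_1\le c_1/\epsilon$, so $\dot P_1\ge\epsilon^2/2$. The orbit therefore reaches $\Pi$ transversally in bounded time. Meanwhile $a$ changes by $O(c_1)$ and $\varphi$ by $O(1)$. The lemma follows with $\beta_\pm=2\beta(a_0\pm\delta/2)$. $\square$

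\subsection{The Horseshoe}

Let $(N,N')$ be $(N_+,N_-)$ or $(N_-,N_+)$ in Case I, and $(N_+,N_+)$ in Case II. Consider the arrival points on $\Pi$ of forward orbits from $N$ and of backward orbits from $N'$.

Such a point is determined by $A$. To see this, note that $A$ and $c_2$ determine $z_2,w_2,v_2$. In Case I, the condition $\xi=\eta=e^{-L}$ gives $z_1,w_1$, and the energy gives $|P_1|$; the sign of $P_1$ is the same at all these arrival points. In Case II, $P_1=0$, and for small $c_1$ the energy is strictly increasing in $w_1\ge\epsilon$ when $z_1=c_1/w_1$. The arrival point in turn determines the starting point, which is the adjacent zero of $P_1$ along the orbit. Hence $\Phi$ and $\Psi$ are injective, even with $\varphi$ taken modulo $2\pi$.

For an integer $j$ put
\[
Q_j=\{\theta\in N:\ \Phi(\theta)\in\Psi(N')+(0,2\pi j)\},\qquad T(\theta)=\Psi^{-1}\big(\Phi(\theta)-(0,2\pi j)\big)\quad(\theta\in Q_j).
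\]
The sets $Q_j$ are compact and disjoint. On each of them $T$ is continuous and injective, and it is the first return map to the union of the rectangles. For large $L$ at least two integers $j$ satisfy
\begin{equation}
2\beta_-L+2C<2\pi j<2\beta_+L-2C . \label{j}
\end{equation}

Call a simple arc in a rectangle \emph{crossing} if it joins the sides $f=a_0\pm2\delta$. We claim that, for $j$ as in Equation (\ref{j}), every crossing arc $\Gamma\subset N$ has a subarc in $Q_j$ whose image under $T$ is a crossing arc of $N'$.

Take any path $\Gamma'\subset N'$ joining the sides $\bar f=a_0\pm2\delta$. By Lemma~\ref{twist}, both $\Phi(\Gamma)$ and $\Psi(\Gamma')+(0,2\pi j)$ contain subpaths that lie in the strip $|a-a_0|\le\delta$ and join its boundary lines. By Equations (\ref{table}) and (\ref{j}), the first subpath has the smaller $\varphi$ on the line $a=a_0-\delta$ and the larger $\varphi$ on the line $a=a_0+\delta$. The subpaths must intersect. Thus the compact set $T(\Gamma\cap Q_j)$ meets every such $\Gamma'$.

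A compact subset of a square that meets every path between two opposite sides contains a continuum joining the other two sides. (Apply the Hex theorem \cite{gale} to the cells of a fine board that meet the set, and take a Hausdorff limit.) The preimage of this continuum under $T|_{Q_j}$ is a subcontinuum of $\Gamma$, hence a subarc. This proves the claim.

For each pair $(N,N')$ choose two admissible sets $Q_j$ and label them $0$ and $1$. Let $Y_0,Y_1$ be the unions of the sets with the respective labels. They are disjoint and compact. For any sequence $(i_k)\in\{0,1\}^{\mathbb N}$, repeated use of the claim gives nested arcs. A point $\theta$ in their intersection satisfies $T^k\theta\in Y_{i_k}$ for every $k$.

On the compact set of points whose iterates all stay in $Y_0\cup Y_1$, the map $T$ therefore factors continuously onto the full shift on two symbols. By the variational principle it has an invariant probability measure of positive entropy. The return times are bounded, so Abramov's formula gives positive entropy for the flow on $E_c$.

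Finally, a $C^2$ flow on a closed three-manifold, with no equilibria and with positive topological entropy, has a horseshoe, and hence a hyperbolic periodic orbit with a transverse homoclinic orbit. This is Katok's theorem \cite{katok} in its version for flows; see \cite{ls} and \cite[Theorem 4]{meiwes}. The proof of Theorem~\ref{main} is complete. $\square$

\section{Other Considerations}

\begin{itemize}
\item \emph{Entanglement.} Suppose that the distribution is the Wigner function of a Gaussian state, with $x_k,y_k$ the position and momentum of mode $k$ \cite{bvl}. Then $\mathcal M(R)$ is the orbit of that state under displacements and squeezings of each mode along its coordinate axes. The state is a product over the modes exactly when $R$ is block diagonal. By Theorem~\ref{main}, \emph{a pure Gaussian state is entangled if and only if the reduced geodesic flow on its orbit has positive topological entropy}. For a mixed state, positive entropy is equivalent to not being a product state. A different link between the IGE and entanglement was studied in \cite{kim}.

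\item \emph{Analytic integrals.} For two correlated modes, every real analytic integral $F$ of Equation (\ref{euler}) on $\mathbb R^6$ is functionally dependent on $H,c_1,c_2$. A transverse homoclinic orbit forces $F$ to be constant on a component of $E_c$ \cite{moser}, and there $dF\wedge dH\wedge dc_1\wedge dc_2=0$. The equations are homogeneous, so the same holds on all rescaled levels. The corresponding values of $(H,c_1,c_2)$ do not form a null set. By Fubini's theorem this analytic form vanishes on a set of positive measure, and hence everywhere.

\item \emph{What the IGE detects.} On $\mathcal M(R)$ the Fisher density is constant in the coordinates $(\mu,s)$. Along the chaotic geodesics of Theorem~\ref{main}, both $s$ and $\dot\mu$ are bounded, so $\mathcal S(\tau)\le2n\log\tau+O(1)$. Along the regular geodesics of Equation (\ref{ige1}), the IGE grows linearly. Linear growth of the IGE is thus neither necessary nor sufficient for chaos of the reduced motion.

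\item \emph{Limits of the result.} Chaos is proved for the model with free means $\mu_{y_k}$, and by part (i) it disappears when all of them are fixed. The proof gives no explicit lower bound on the entropy of the flow. It does not show that chaotic orbits have positive Liouville measure. Time-dependent correlations are not treated.
\end{itemize}

\section{Conclusions}

The softening found in \cite{gac} for one correlated pair holds for any number of pairs and any correlation matrix, in the form of Equations (\ref{ige}) and (\ref{jac}). When geodesics are compared at equal speed, it appears in the IGE as well as in the Jacobi fields.

Smaller indicators do not imply more regular motion. The classical-like model has zero reduced topological entropy for every correlation matrix, and so does the quantum-like model with independent modes. In the quantum-like model with free means, any correlation between two modes produces a horseshoe. The uncertainty-like constraints confine the variances, and the correlation lets the confined modes exchange energy.

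\begin{thebibliography}{99}

\bibitem{caron} Caron, L.A. \textit{et al}. Quantum chaos at finite temperature. \emph{Phys. Lett. A} \textbf{2001}, \emph{288}, 145--153.

\bibitem{soft} Cafaro, C.; Giffin, A.; Lupo, C.; Mancini, S. Softening the complexity of entropic motion on curved statistical manifolds. \emph{Open Syst. Inf. Dyn.} \textbf{2012}, \emph{19}, 1250001.

\bibitem{amari} Amari, S.; Nagaoka, H. \emph{Methods of Information Geometry}; Oxford University Press: Oxford, UK, 2000.

\bibitem{gac} Giffin, A.; Ali, S.A.; Cafaro, C. Local softening of information geometric indicators of chaos in statistical modeling in the presence of quantum-like considerations. \textbf{2013}, arXiv:1308.4679.

\bibitem{rev1} Ali, S.A.; Cafaro, C. Theoretical investigations of an information geometric approach to complexity. \textbf{2017}, arXiv:1709.02428.

\bibitem{rev2} Cafaro, C.; Ali, S.A. Information geometric measures of complexity with applications to classical and quantum physical settings. \textbf{2021}, arXiv:2108.13209.

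\bibitem{calvo} Calvo, M.; Oller, J.M. An explicit solution of information geodesic equations for the multivariate normal model. \emph{Statist. Decisions} \textbf{1991}, \emph{9}, 119--138.

\bibitem{petrache} Cort\'es Oyarce, B.; Petrache, M. Sectional curvature of the Fisher-Rao metric: Gaussian models, exponential families and Gaussian mixtures. \textbf{2026}, arXiv:2612.04621.

\bibitem{kt} Kozlov, V.V.; Treshchev, D.V. Polynomial integrals of Hamiltonian systems with exponential interaction. \emph{Math. USSR-Izv.} \textbf{1990}, \emph{34}, 555--574.

\bibitem{bt} Bolsinov, A.V.; Taimanov, I.A. Integrable geodesic flows with positive topological entropy. \emph{Invent. Math.} \textbf{2000}, \emph{140}, 639--650.

\bibitem{bg} Butler, L.T.; Gelfreich, V. Positive-entropy geodesic flows on nilmanifolds. \textbf{2007}, arXiv:0709.4646.

\bibitem{butler} Butler, L.T. Positive-entropy Hamiltonian systems on nilmanifolds via scattering. \textbf{2014}, arXiv:1402.2122.

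\bibitem{ky} Kennedy, J.; Yorke, J.A. Topological horseshoes. \emph{Trans. Amer. Math. Soc.} \textbf{2001}, \emph{353}, 2513--2530.

\bibitem{pz} Pireddu, M.; Zanolin, F. Chaotic dynamics in the Volterra predator-prey model via linked twist maps. \textbf{2008}, arXiv:0805.4367.

\bibitem{fiedler} Fiedler, M. \"Uber eine Ungleichung f\"ur positiv definite Matrizen. \emph{Math. Nachr.} \textbf{1961}, \emph{23}, 197--199.

\bibitem{young} Young, L.-S. Entropy of continuous flows on compact 2-manifolds. \emph{Topology} \textbf{1977}, \emph{16}, 469--471.

\bibitem{gale} Gale, D. The game of Hex and the Brouwer fixed-point theorem. \emph{Amer. Math. Monthly} \textbf{1979}, \emph{86}, 818--827.

\bibitem{katok} Katok, A. Lyapunov exponents, entropy and periodic orbits for diffeomorphisms. \emph{Publ. Math. IH\'ES} \textbf{1980}, \emph{51}, 137--173.

\bibitem{ls} Lima, Y.; Sarig, O. Symbolic dynamics for three-dimensional flows with positive topological entropy. \emph{J. Eur. Math. Soc.} \textbf{2019}, \emph{21}, 199--256.

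\bibitem{meiwes} Meiwes, M. Topological entropy and orbit growth in link complements. \textbf{2023}, arXiv:2308.06047.

\bibitem{bvl} Braunstein, S.; van Loock, P. Quantum information with continuous variables. \emph{Rev. Mod. Phys.} \textbf{2005}, \emph{77}, 513--577.

\bibitem{kim} Kim, D.-H.; Ali, S.A.; Cafaro, C.; Mancini, S. Information geometry of quantum entangled Gaussian wave-packets. \emph{Physica A} \textbf{2012}, \emph{391}, 4517--4556.

\bibitem{moser} Moser, J. \emph{Stable and Random Motions in Dynamical Systems}; Princeton University Press: Princeton, NJ, USA, 1973.

\end{thebibliography}
\end{document}
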